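\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\cut}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\mut}{\tilde\mu}
\newcommand{\inj}[1]{\mathit{in}_{#1}}
\newcommand{\LK}{\mathsf{LK}}
\newcommand{\LKQ}{\mathsf{LKQ}}
\newcommand{\Lsynth}{\mathsf{L}_{\mathrm{synth}}}
\newcommand{\new}{\mathit{new}}
\newcommand{\head}{\mathit{head}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\link}{\mathit{link}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\seq}{\mathit{seq}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\Proof}{\noindent{\sc Proof}. }

\title{Synthetic proofs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Curien and Munch-Maccagnoni showed that every sequent provable in the focalised classical calculus $\LKQ$ has a proof in their synthetic system, which forgets the order of the left rules. Their translation is exponential. We give a compressed syntax for synthetic proofs, called synthetic nets, for which completeness holds in polynomial time and at the level of proofs: two cut-free proofs have the same net exactly when they are $\beta\eta$-equal. Nets can be recognised in polynomial time, and turned back into cut-free proofs in time $n^{O(\log n)}$. We then show that the return trip cannot be polynomial, for this or any other canonical syntax with a polynomial translation, unless $\mathsf{FPT}=\mathsf{W}[2]$. Under the exponential time hypothesis it cannot even be done in time $n^{O((\log n)^{1/10})}$.
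\end{abstract}

\section{Introduction}

This paper strengthens the completeness theorem for the synthetic system $\Lsynth$ of Curien and Munch-Maccagnoni \cite{CM}, and examines how far the strengthening can go. Their theorem says that a sequent provable in $\LKQ$ is provable in $\Lsynth$, where a whole phase of left rules becomes a single record with one field per pattern. Such a record can be exponentially larger than the proof it replaces.

This trade-off is familiar. The slices of \cite{LTdF,HvG} and the normal forms for sums of \cite{Scherer} are canonical but exponential, while conflict nets \cite{HH} are efficient but only locally canonical. For multiplicative-additive linear logic, Hughes and Heijltjes \cite{HH} argued that full canonicity is unlikely to be compatible with polynomial time. Bagnol \cite{Bagnol} gave a logarithmic space test for proof equivalence in that logic, but left canonical forms open and expected a negative answer. We show that for $\LKQ$ the two properties are compatible, and that the obstacle lies in the way back to sequent calculus.

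Section \ref{foc} recalls the focalised calculus. Section \ref{terms} gives a language for its cut-free proofs, and checks that the expanded synthetic proofs represent its $\beta\eta$-classes exactly.

In Section \ref{nets}, we introduce {\em synthetic nets} and prove the main result (Theorem \ref{main}): nets are exact representatives of $\beta\eta$-classes, are computed from cut-free proofs in polynomial time, and have a polynomial time correctness criterion. The completeness theorem of \cite{CM} follows in polynomial form, for proofs with cuts as well (Corollary \ref{withcuts}).

In Section \ref{sequentialisation}, we {\em sequentialise} nets. This gives every $\beta\eta$-class a canonical cut-free member, computed in time $n^{O(\log n)}$ (Theorem \ref{seqthm}). One would like polynomial time here too. Section \ref{encodings} rules this out, for any choice of canonical members, under standard hypotheses (Theorem \ref{lower}).

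\smallskip\noindent
{\em Notation.} We write $t\{V/x\}$ for substitution, $\sqcup$ for a union that is asserted to be disjoint, and $\log$ for the binary logarithm. The size $|c|$ of a proof counts the symbols of its term, of its sequent, and of its cut formulas if any.

\section{Focalised proofs and their equations}\label{foc}

We use the calculus of \cite[Section 4]{CM}, with implicit substitution and without writing the coercion from values to expressions:
$$\begin{array}{ll}
\mbox{Formulas} & P::=X\mid P\otimes P\mid P\oplus P\mid \neg P\\
\mbox{Commands} & c::=\cut{v}{e}\\
\mbox{Expressions}\quad & v::=V\mid\mu\alpha.c\\
\mbox{Values} & V::=x\mid (V,V)\mid \inj1(V)\mid\inj2(V)\mid e^\bullet\\
\mbox{Contexts} & e::=\alpha\mid\mut x.c\mid\mut\alpha^\bullet.c\mid\mut(x_1,x_2).c\mid\mut[\inj1(x_1).c_1|\inj2(x_2).c_2]
\end{array}$$
In the typing system $\LKQ$, a command is typed by a sequent $\Gamma\vdash\Delta$, where $\Gamma$ declares the $x$'s and $\Delta$ the $\alpha$'s. The two sides of $\cut{v}{e}$ have the same type, and $\mu\alpha.c$ and $\mut x.c$ have the type of their bound variable. The value constructors are the right rules, with $e^\bullet:\neg P$ when $e:P$. The last three contexts are the left rules for $\neg P$ (binding $\alpha:P$), for $P_1\otimes P_2$, and for $P_1\oplus P_2$.

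We write $=_{\beta\eta}$ for the congruence on typed terms generated by the reduction and expansion rules of \cite{CM} (the variables bound in the right column are fresh):
$$\begin{array}{ll}
\cut{\mu\alpha.c}{e}=c\{e/\alpha\} & \mu\alpha.\cut{v}{\alpha}=v\\
\cut{V}{\mut x.c}=c\{V/x\} & \mut x.\cut{x}{e}=e\\
\cut{e^\bullet}{\mut\alpha^\bullet.c}=c\{e/\alpha\} & \mut\alpha^\bullet.\cut{\alpha^\bullet}{e}=e\\
\cut{(V_1,V_2)}{\mut(x_1,x_2).c}=c\{V_1/x_1,V_2/x_2\} & \mut(x_1,x_2).\cut{(x_1,x_2)}{e}=e\\
\cut{\inj i(V)}{\mut[\inj1(x_1).c_1|\inj2(x_2).c_2]}=c_i\{V/x_i\}\qquad & \mut[\inj1(x_1).\cut{\inj1(x_1)}{e}|\inj2(x_2).\cut{\inj2(x_2)}{e}]=e
\end{array}$$
A command is {\em cut-free} if each of its subcommands is $\cut{V}{\alpha}$, or is $\cut{x}{e}$ with $e$ a left rule. Every command is $\beta\eta$-equal to a cut-free one \cite[Section 4]{CM}.

It is enough to treat sequents of the form $x_0:P_0\vdash$. Given $\Gamma\vdash\Delta$, let $P_0$ be the tensor product of the formulas of $\Gamma$ and of the negations of those of $\Delta$. In one direction we prefix a command with the left rules that unpack $x_0$. In the other we substitute the tuple of the $x$'s and $\alpha^\bullet$'s for $x_0$, and contract the resulting redexes. These maps are polynomial, preserve cut-freeness, and are inverse to each other modulo $\beta\eta$. We use them silently.

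\begin{example}\label{trees}
Consider the sequent
$$x_1:X\oplus X,\ \ldots,\ x_m:X\oplus X,\ y:X\ \vdash\ \alpha_0:X,\ \alpha_1:X .$$
A decision tree $T$ on $m$ Boolean variables gives a cut-free proof $c_T$ of it: queries become left rules, and a leaf labelled $k$ becomes $\cut{y}{\alpha_k}$. Even when $T$ is a single leaf, the corresponding record of $\Lsynth$ has $2^m$ fields. So no polynomial translation into $\Lsynth$ itself exists.
\end{example}

\section{A language for cut-free proofs}\label{terms}

In a cut-free proof of $x_0:P_0\vdash$, every variable stands for a copy of a subformula of $P_0$. We name these copies once and for all. The left rules for $\otimes$ and $\neg$ then become invisible.

\medskip\noindent{\bf Names.}
An {\em occurrence} $a$ is a node of the syntax tree of $P_0$. It carries a formula $P_a$ and has sons $a1,a2$ (only $a1$ for a negation). It is {\em left} if an even number of negations lie strictly above it, and {\em right} otherwise. The {\em block} of $a$ consists of the occurrences reached from $a$ by descending through $\otimes$ and $\oplus$ only. Its leaves are atoms and negations.

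A {\em position} is a finite sequence $\pi=b_1\ldots b_d$ of right negations. Its {\em names} are the pairs $\nu=(j,a)$ with $0\le j\le d$, where $a$ is in the block of the root if $j=0$, and in the block of $b_j1$ otherwise. We call $j$ the {\em level} of $\nu$ and $P_a$ its formula, and we write $\nu i$ for $(j,ai)$. The position $\pi b$ has one more level than $\pi$, whose top name is $\new(\pi b)=(d+1,b1)$.

A {\em switch} is a name whose formula is a $\oplus$. A {\em valuation} $\omega$ of $\pi$ maps its switches to $\{1,2\}$. We write $\omega\sigma$ for its extension to $\pi b$ by a valuation $\sigma$ of the new level. A {\em state} is a pair $(\pi,\rho)$, where $\rho$ is a partial valuation. The {\em cube} $[\rho]$ is the set of valuations of $\pi$ that extend $\rho$.

A name $(j,a)$ is {\em available} under $\rho$ if, for each $\oplus$-occurrence $a'$ strictly above $a$ in the block of level $j$, the value $\rho(j,a')$ is defined and points towards $a$. A name that is available under every $\omega\in[\rho]$ is available under $\rho$. The {\em pattern} of a valuation is its restriction to the available switches. On a single level, these are the patterns of \cite{CM}.

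\medskip\noindent{\bf Decision terms.}
The syntax is
\begin{center}
\fbox{$t::=\nu?(t,t)\mid\nu\cdot W\qquad\qquad W::=\nu\mid(W,W)\mid\inj i(W)\mid[t]$}
\end{center}
Terms are formed at a state $(\pi,\rho)$, and values at a state and a right occurrence $b$:
\begin{itemize}
\item In a {\em test} $\nu?(t_1,t_2)$, $\nu$ is an available switch on which $\rho$ is undefined, and $t_i$ is at $(\pi,\rho[\nu\mapsto i])$.
\item In $\nu\cdot W$, $\nu=(j,a)$ is an available negation, and $W$ is a value at $a1$.
\item An available name with formula $P_b$ is a value at $b$.
\item If $b$ is a $\otimes$ or a $\oplus$, then $(W_1,W_2)$ or $\inj i(W_i)$, respectively, is a value at $b$, where $W_i$ is at $bi$.
\item If $b$ is a negation and $t$ is at $(\pi b,\rho)$, then $[t]$ is a value at $b$.
\end{itemize}

A cut-free command $c$ is translated to a decision term $c^\circ$ of size $O(|c|)$. The translation carries a state and an environment $\xi$, which sends each $x:P$ to an available name of formula $P$, and each $\alpha:P$ to one of formula $\neg P$. It starts from the empty state, with $\xi(x_0)$ the root name of level $0$. Writing $\nu=\xi(x)$, the clauses are:
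$$\begin{array}{lll}
\cut{V}{\alpha}^\circ=\xi(\alpha)\cdot V^\circ\\
\cut{x}{\mut\alpha^\bullet.c}^\circ=c^\circ &\quad& \mbox{with }\alpha\mapsto\nu\\
\cut{x}{\mut(x_1,x_2).c}^\circ=c^\circ && \mbox{with }x_i\mapsto\nu i\\
\cut{x}{\mut[\inj1(x_1).c_1|\inj2(x_2).c_2]}^\circ=\nu?(c_1^\circ,c_2^\circ) && \mbox{with }x_i\mapsto\nu i\quad(\mbox{just }c_i^\circ\mbox{ if }\rho(\nu)=i)\\
x^\circ=\nu\qquad (e^\bullet)^\circ=[\cut{y}{e}^\circ]\ \mbox{ at }b && \mbox{with a fresh }y\mapsto\new(\pi b)
\end{array}$$
Pairs and injections are translated componentwise, and $\cut{y}{\mut x.c}$ is read as $c\{y/x\}$.

Conversely, a decision term $t$ at the empty state gives a cut-free command $t^\flat$, of size $O(|t|\,|P_0|)$, with $(t^\flat)^\circ=t$. Use a variable $x_\nu$ for each available name, and also a variable $\alpha_\nu$ if it is a negation. Apply the left rules for $\otimes$ and $\neg$ as soon as a name becomes available. Read tests as left rules for $\oplus$, $\nu\cdot W$ as $\cut{W^\flat}{\alpha_\nu}$, and $[t]$ as $(\mut x_{\new(\pi b)}.t^\flat)^\bullet$.

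\medskip\noindent{\bf Synthetic terms.}
The syntax is
\begin{center}
\fbox{$s::=\nu\cdot S\qquad\qquad S::=\nu\mid(S,S)\mid\inj i(S)\mid\{\sigma\mapsto s_\sigma\}$}
\end{center}
These are formed at a pair $(\pi,\omega)$ by the same rules, with two changes. Names are values only at atoms. The value at a negation $b$ is a {\em record}, with a field $s_\sigma$ at $(\pi b,\omega\sigma)$ for each valuation $\sigma$ of the new level, and valuations with the same pattern must have the same field. A {\em synthetic proof} $\Sigma$ is such a record for level $0$. Up to renaming, synthetic proofs are the cut-free proofs of $\Lsynth$ in which no argument $e^\bullet$ is left unexpanded as $\alpha^\bullet$.

For $t$ at $(\pi,\rho)$ and $\omega\in[\rho]$, the {\em expansion} $t^\omega$ is the synthetic term defined by
$$(\nu?(t_1,t_2))^\omega=t_{\omega(\nu)}^\omega\qquad (\nu\cdot W)^\omega=\nu\cdot W^\omega\qquad [t]^\omega=\{\sigma\mapsto t^{\omega\sigma}\},$$
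and componentwise on pairs and injections. An atomic name expands to itself. Any other name $\nu$ at $b$ is first unfolded, according to whether $b$ is a $\otimes$, a $\oplus$ or a negation, into
$$(\nu1,\nu2),\qquad \inj i(\nu i)\ \mbox{ with }i=\omega(\nu),\qquad\mbox{or}\quad [\nu\cdot\new(\pi b)].$$
Unfolding terminates because formulas get smaller. Only available switches are consulted, so $t^\omega$ depends only on the pattern of $\omega$. We set $\Sigma(c)=\{\omega\mapsto(c^\circ)^\omega\}$.

Every synthetic proof is of the form $\Sigma(c)$: replace each record by the tree that tests all available switches of its level, and apply $\flat$.

The next proposition is a variant of known canonicity results \cite{LTdF,Zeilberger,Scherer}. We prove it in the form we need, using normalisation by evaluation \cite{BS} for one direction.

\begin{proposition}\label{exact}
For cut-free $c,c'$, we have $c=_{\beta\eta}c'$ if and only if $\Sigma(c)=\Sigma(c')$.
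\end{proposition}

\Proof {\em If.} For $\nu$ available under $\omega$, define a value $g_\nu^\omega$. It is $x_\nu$ for an atom, $(g_{\nu1}^\omega,g_{\nu2}^\omega)$ for a $\otimes$, $\inj i(g_{\nu i}^\omega)$ with $i=\omega(\nu)$ for a $\oplus$, and $\alpha_\nu^\bullet$ for a negation. Let $\mut\{\sigma\mapsto c_\sigma\}$ abbreviate the context that decomposes a new level completely, in a fixed order, and continues with $c_\sigma$ in the branch of $\sigma$.

For $x$ of type $P_1\otimes P_2$, the equations give
$$c=_{\beta\eta}\cut{x}{\mut x.c}=_{\beta\eta}\cut{x}{\mut(x_1,x_2).c\{(x_1,x_2)/x\}},$$
and similarly for $\oplus$ and $\neg$. Starting from $e=_{\beta\eta}\mut x.\cut{x}{e}$ and iterating, we obtain
\begin{equation}\label{eta}
e=_{\beta\eta}\mut\{\sigma\mapsto\cut{g^\sigma_{\new}}{e}\}.
\end{equation}
Read synthetic terms in $\LKQ$ by $\rd{\nu\cdot S}=\cut{\rd S}{\alpha_\nu}$, $\rd\nu=x_\nu$, $\rd{\{\sigma\mapsto s_\sigma\}}=(\mut\{\sigma\mapsto\rd{s_\sigma}\})^\bullet$, and componentwise otherwise.

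First, $g_\nu^\omega=_{\beta\eta}\rd{\nu^\omega}$, by induction on the formula of $\nu$. The only case that is not immediate is negation, where we apply (\ref{eta}) to $\alpha_\nu$ and the induction hypothesis to $\new$.

Next, let $\theta$ substitute $g^\omega_{\xi(x)}$ for each $x$ and $\alpha_{\xi(\alpha)}$ for each $\alpha$. Then $c\theta=_{\beta\eta}\rd{(c^\circ)^\omega}$ and $V\theta=_{\beta\eta}\rd{(V^\circ)^\omega}$, by induction along the definition of $\circ$. Variables have just been treated. A left rule applied to $g_\nu^\omega$ is a redex, whose contraction is the corresponding clause of $\circ$. For $e^\bullet$, apply (\ref{eta}) and then the induction hypothesis to $\cut{y}{e}$.

A last use of (\ref{eta}) gives $c=_{\beta\eta}\cut{x_0}{\mut\{\omega\mapsto\rd{(c^\circ)^\omega}\}}$, which depends only on $\Sigma(c)$.

\smallskip\noindent
{\em Only if.} Let $R$ be the set of functions from $\mathbb N$ to raw expressions of the grammar of synthetic terms. Interpret each atom as the set of all pairs $(j,a)$, $\otimes$ as product, $\oplus$ as disjoint sum, and $\neg P$ as $R^{\sem P}$. Commands then denote elements of $R$, values elements of $\sem P$, contexts elements of $R^{\sem P}$, and expressions functions from $R^{\sem P}$ to $R$. All the equations hold in this continuation model.

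By induction on formulas, we define ${\uparrow^\omega}\nu\in\sem{P_a}$ for $\nu=(j,a)$, and maps $\downarrow_b^d$ from $\sem{P_b}$ to raw values. On atoms, ${\uparrow^\omega}\nu=\nu$ and $\downarrow_b^d$ is the identity. On $\otimes$ and $\oplus$ both act componentwise, with $\uparrow^\omega$ choosing the summand $\omega(\nu)$. On negations,
$$({\uparrow^\omega}\nu)(w)(d)=\nu\cdot{\downarrow_{a1}^d}w\qquad\qquad {\downarrow_b^d}k=\{\sigma\mapsto k({\uparrow^\sigma}(d+1,b1))(d+1)\}.$$
At a position of length $d$, induction on formulas gives ${\downarrow_b^d}{\uparrow^\omega}\nu=\nu^\omega$. Now interpret each variable by $\uparrow^\omega$ of its name under $\xi$. Induction along $\circ$ gives $\sem c(d)=(c^\circ)^\omega$ and ${\downarrow_b^d}\sem V=(V^\circ)^\omega$, each clause of $\circ$ being the matching clause of the interpretation. So $\Sigma(c)$ is determined by $\sem c$. \qed

\smallskip
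Hence $\Sigma(c)$ is defined for all commands, through any cut-free form, and $\Sigma$ is a bijection from $\beta\eta$-classes to synthetic proofs.

\section{A syntax of synthetic nets}\label{nets}

We compress a synthetic proof in two steps. We first describe it by a family of Boolean functions, as Bagnol \cite{Bagnol} does for the axiom links of linear proofs. We then present each function canonically by matrices.

\medskip\noindent{\bf Tables.}
The {\em labels} of a position $\pi$ are $\head(\nu)$ for $\nu$ a negation name of $\pi$, $\occ(b)$ for $b$ a right occurrence, and $\link(b,\nu)$ for $b$ a right atom and $\nu$ a name of $\pi$ with the same atom. The {\em facts} of a synthetic term or value at $(\pi,\omega)$ are triples, defined as follows.
\begin{itemize}
\item The term $\nu\cdot S$ has the fact $(\pi,\head(\nu),\omega)$ and the facts of $S$.
\item A value at $b$ has the fact $(\pi,\occ(b),\omega)$ and the facts of its components or fields. If it is a name $\nu$, it also has the fact $(\pi,\link(b,\nu),\omega)$.
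\end{itemize}
An immediate induction gives the following {\em rigidity} property. If two terms, or two values, are formed at the same place, and all facts of the first are facts of the second, then they are equal.

The {\em table} of $\Sigma$ is the family of the sets
$$F_\pi(\varphi)=\{\omega\mid(\pi,\varphi,\omega)\mbox{ is a fact of a field of }\Sigma\}.$$
By rigidity it determines $\Sigma$. Let $E_\varepsilon$ be the set of all valuations of the empty position, and let $E_{\pi b}=\{\omega\sigma\mid\omega\in F_\pi(\occ(b))\}$. Then $\Sigma$ has a subterm at $(\pi,\omega)$ exactly when $\omega\in E_\pi$. We write $\Sigma_{\pi,\omega}$ for this subterm.

\begin{proposition}\label{criterion}
A family of sets of valuations $F_\pi(\varphi)$, finitely many of them non-empty, is the table of a synthetic proof if and only if the following hold at every $\pi$.
\begin{enumerate}
\item $E_\pi=\bigsqcup_\nu F_\pi(\head(\nu))$.
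\item $F_\pi(\occ(a1))=\bigsqcup_j F_\pi(\head(j,a))$ for every left negation $a$.
\item $F_\pi(\occ(b))$ equals both $F_\pi(\occ(b1))$ and $F_\pi(\occ(b2))$ if $b$ is a $\otimes$. It equals their disjoint union if $b$ is a $\oplus$, and $\bigsqcup_\nu F_\pi(\link(b,\nu))$ if $b$ is an atom.
\item $\nu$ is available under every valuation in $F_\pi(\head(\nu))$ or in $F_\pi(\link(b,\nu))$.
\item Changing $\omega$ at a switch that is unavailable under $\omega$ does not affect its membership in $F_\pi(\varphi)$.
\end{enumerate}
\end{proposition}

\Proof Necessity is read off the formation rules. Conversely, every right occurrence lies in the block of $a1$ for exactly one left negation $a$. So if $\omega\notin E_\pi$, conditions 1--3 show that no label holds at $(\pi,\omega)$.

If $\omega\in E_\pi$, they select one head $(j,a)$ and then, from $a1$ downwards, both sons of each $\otimes$, one son of each $\oplus$, and one link at each atom. No other label holds. This gives a unique $\nu\cdot S$, with a hole at each selected negation $b$.

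By condition 1 and finiteness, $E_\pi$ is empty for long $\pi$. So we can fill the holes with the records $\{\sigma\mapsto\Sigma_{\pi b,\omega\sigma}\}$, by downward induction on the length of $\pi$. All names used are available, by condition 4. Finally, two valuations with the same pattern are connected by changes of single unavailable switches, since such a change does not affect availability. By condition 5 they carry the same fields. \qed

\medskip\noindent{\bf Presentations.}
Order the switches of each position by level, and then in preorder, so that valuations become words of $\{1,2\}^m$. A {\em presentation} of $F\subseteq\{1,2\}^m$ consists of a row vector $\lambda$, matrices $M_{h,i}$ and a column vector $\gamma$ over the two-element field, such that
$$\omega\in F\quad\Longleftrightarrow\quad\lambda\,M_{1,\omega_1}\cdots M_{m,\omega_m}\,\gamma=1 .$$
Its {\em width} is its largest dimension. A cube has a presentation of width $1$. Direct sums present symmetric differences, and in particular disjoint unions. Kronecker products present intersections. Exchanging $M_{h,1}$ and $M_{h,2}$ flips the $h$-th switch, and identity matrices add switches on which $F$ does not depend.

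The next lemma is the classical minimisation of weighted automata \cite{Schutz,Nisan,RS}, with a fixed choice of bases.\footnote{That decision trees have small weighted automata is known from learning theory \cite{BBBKV}. See also \cite{dCS} for recent work on algebraic canonical forms of decision diagrams.}

\begin{lemma}\label{minimal}
Each $F\subseteq\{1,2\}^m$ has a {\em canonical} presentation, which depends only on $F$ and is computable in polynomial time from any presentation. In particular, emptiness and inclusion are decidable in polynomial time.
\end{lemma}

\Proof For a word $u$ of length $h$, let $F_u$ be the indicator function of $\{w\mid uw\in F\}$. The empty set gets the presentation of width $0$. Otherwise let $B_0=\{\varepsilon\}$. To obtain $B_h$, run through the words $ui$ with $u\in B_{h-1}$ in lexicographic order, and keep $ui$ when $F_{ui}$ is linearly independent of the functions already kept.

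Since $F_u\mapsto F_{ui}$ is linear, $(F_u)_{u\in B_h}$ is a basis of the span of all the $F_u$ with $|u|=h$. Let the rows of $M_{h,i}$ express the $F_{ui}$, for $u\in B_{h-1}$, in this basis. The last basis is the constant $1$, and we take $\lambda=\gamma=(1)$. This presents $F$ and refers to nothing but $F$.

Now let $(\lambda',M',\gamma')$ be any presentation. For $h=m,\ldots,0$, compute a basis $Y_h$ of the span of the vectors $M'_{h+1,i_{h+1}}\cdots M'_{m,i_m}\gamma'$, extracting $Y_{h-1}$ from the vectors $M'_{h,i}\,y$ with $y\in Y_h$. The linear relations between the $F_u$ with $|u|=h$ are exactly those between the vectors $(\lambda'M'_{1,u_1}\cdots M'_{h,u_h}y)_{y\in Y_h}$. Thus $|B_h|$ is at most the given width, and the construction above is carried out by Gaussian elimination. \qed

\smallskip
The {\em net} of a synthetic proof consists of its sequent and of the sorted list of the triples
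$$(\pi,\ \varphi,\ \mbox{canonical presentation of }F_\pi(\varphi))\qquad\mbox{for }F_\pi(\varphi)\neq\emptyset .$$
The net of a command $c$ is that of $\Sigma(c)$. For the command $c_T$ of Example \ref{trees}, with $T$ computing $f$, the only sets presented are $f^{-1}(0)$ and $f^{-1}(1)$.

The key point is that the table of a cut-free proof is made of few disjoint cubes, even when the proof uses axioms on compound formulas.

\begin{lemma}\label{cubes}
Given a decision term or value $t$ at $(\pi,\rho)$, one can list in polynomial time $O(|t|\,|P_0|)$ triples $(\pi',\varphi,\rho')$ with the following property. For all $\pi'$ and $\varphi$, the set
$$\{\omega'\mid(\pi',\varphi,\omega')\mbox{ is a fact of }t^\omega\mbox{ for some }\omega\in[\rho]\}$$
is the disjoint union of the cubes $[\rho']$ listed with $\pi'$ and $\varphi$.
\end{lemma}

\Proof We traverse $t$, keeping track of the current state $(\pi,\rho)$. At a test we visit both branches. At $\nu\cdot W$ we output $(\pi,\head(\nu),\rho)$ and visit $W$. At a value at $b$ we output $(\pi,\occ(b),\rho)$, and continue as follows:
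\begin{itemize}
\item for a pair, an injection or $[t']$, we visit the immediate subterms;
\item for an atomic name $\nu$, we output $(\pi,\link(b,\nu),\rho)$;
\item for a $\otimes$-name $\nu$, we visit $\nu1$ at $b1$ and $\nu2$ at $b2$;
\item for a negation name $\nu$, we visit $\nu\cdot\new(\pi b)$ at $(\pi b,\rho)$;
\item for a switch $\nu$, we visit $\nu i$ at $bi$ in the state $(\pi,\rho[\nu\mapsto i])$, for each $i$ that $\rho$ does not exclude.
\end{itemize}
The components of a pair are visited from the same $\rho$, so their case distinctions add up and are never multiplied. The traversal of a name of formula $P$ meets each node of $P$ at most once. This gives the bound.

Now fix $\pi'$ and a valuation $\omega'$ of $\pi'$. Keep only the steps whose position is a prefix of $\pi'$ and whose partial valuation is contained in $\omega'$. At each test and each switch that is kept, exactly one branch survives. What remains is the computation of the expansion along $\pi'$ under $\omega'$. It outputs each label that holds at $(\pi',\omega')$ exactly once, and no other label at $\pi'$. \qed

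\begin{theorem}\label{main}
\begin{enumerate}
\item Two commands of the same sequent have the same net if and only if they are $\beta\eta$-equal.
\item The net of a cut-free command is computable in polynomial time.
\item Every net is the net of a cut-free command, and one can decide in polynomial time whether a given word is a net.
\end{enumerate}
\end{theorem}

\Proof 1) A net and a synthetic proof determine each other, so this is Proposition \ref{exact}.

\smallskip\noindent
2) Apply Lemma \ref{cubes} to $c^\circ$. Each non-empty entry of the table is a disjoint union of polynomially many cubes, so it has a presentation of polynomial width. Apply Lemma \ref{minimal} and sort.

\smallskip\noindent
3) The first claim holds because every synthetic proof is some $\Sigma(c)$. For the second, check that the list is well formed and sorted, without repeated pairs $(\pi,\varphi)$, and that its presentations are canonical and non-empty. Then check Proposition \ref{criterion}.

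Only three kinds of positions matter: the empty one, the listed ones, and the $\pi b$ for which $(\pi,\occ(b))$ is listed. At all others, every set involved is empty. A disjoint union is checked by testing that the pairwise intersections are empty and comparing the direct sum with the other side. The valuations under which $\nu$ is available form a cube $A_\nu$, so condition 4 is an inclusion. Condition 5 says that the symmetric difference of $F_\pi(\varphi)$ with its flip at $\nu$ is included in $A_\nu$, for each switch $\nu$. There are polynomially many tests, each on presentations of polynomial width, and Lemma \ref{minimal} performs them. \qed

\smallskip
Cuts can be recorded as extra conclusions, as is usual for proof nets. A {\em net with cuts} for $\Gamma\vdash\Delta$ is a net for a sequent
$$\Gamma\vdash\Delta,\ \gamma_1:Q_1\otimes\neg Q_1,\ \ldots,\ \gamma_k:Q_k\otimes\neg Q_k .$$
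In its synthetic proof, $\gamma_i$ occurs only in commands $\cut{(V,e^\bullet)}{\gamma_i}$. Reading these as $\cut{V}{e}$ gives a proof of $\Gamma\vdash\Delta$ in $\Lsynth$, which we say the net {\em denotes}.

\begin{corollary}\label{withcuts}
From any $\LKQ$ proof one can compute in polynomial time a net with cuts that denotes a $\beta\eta$-equal proof of $\Lsynth$. Every $\LK$ proof is translated in polynomial time to a net with cuts for the same sequent.
\end{corollary}

\Proof Replace each $\cut{\mu\alpha.c}{e}$ by the equal command $\cut{e^\bullet}{\mut\alpha^\bullet.c}$. Then replace each cut $\cut{V}{e}$ by $\cut{(V,e^\bullet)}{\gamma}$, with $\gamma$ fresh. The result is cut-free, and Theorem \ref{main} applies. On both sides, reading the cuts back amounts to substituting $\mut(x,y).\cut{y}{\mut\alpha^\bullet.\cut{x}{\alpha}}$ for $\gamma$, and substitution preserves $=_{\beta\eta}$. For $\LK$, compose with the rule-by-rule translation of \cite[Section 4]{CM}. \qed

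\begin{remark}
Nets with cuts are not canonical, and this cannot be repaired in polynomial time unless $\mathsf P=\mathsf{NP}$. Take a 3-CNF with $k$ clauses, and work in the sequent of Example \ref{trees}. Let $c_h$ test the variables of the $h$-th clause, ending with $\cut{y}{\beta_h}$ if the clause is true and with $\cut{y}{\alpha_0}$ otherwise. Then
$$\cut{\mu\beta_1.c_1}{\mut y_1.\cdots\cut{\mu\beta_k.c_k}{\mut y_k.\cut{y}{\alpha_1}}\cdots}$$
reduces to $c_T$ for a tree $T$ computing the formula. It equals $\cut{y}{\alpha_0}$ exactly when the formula is unsatisfiable. So equality is $\mathsf{coNP}$-hard as soon as atomic cuts are allowed.
\end{remark}

\begin{remark}
For multiplicative-additive proofs, Bagnol \cite{Bagnol} computes one decision tree for each pair of atom occurrences, and shows that two proofs are equivalent exactly when corresponding trees compute the same functions. Lemma \ref{minimal} therefore gives a polynomial time complete invariant there too. We do not claim a correctness criterion in that setting.
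\end{remark}

\section{Sequentialisation}\label{sequentialisation}

Unfolding a net into its synthetic proof takes exponential time. To do better, we adapt the rank method of Ehrenfeucht and Haussler \cite{EH} from decision trees to decision terms. The new difficulty is that a proof may either test a switch before building a value, or postpone the test into the arguments $[t]$ of that value. We show that postponing never increases the rank.

Fix a net $\mathcal N$, with synthetic proof $\Sigma$. A state $(\pi,\rho)$ is {\em live} if $[\rho]\subseteq E_\pi$. A decision term $t$ at this state {\em realises} it if $t^\omega=\Sigma_{\pi,\omega}$ for all $\omega\in[\rho]$. Every live state has a realiser, obtained by testing all available switches at every level.

The {\em rank} of $\nu\cdot W$ is the largest rank of a term $t$ such that $[t]$ is a subvalue of $W$, or $0$ if there is none. For tests,
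$$\rk(\nu?(t_1,t_2))=\max\bigl(\rk(t_1),\ \rk(t_2),\ 1+\min(\rk(t_1),\rk(t_2))\bigr).$$
By induction, $\rk(t)\le\log|t|$. Let $\rk(\pi,\rho)$ be the least rank of a realiser of $(\pi,\rho)$.

A {\em frame} for a live state is an expression $\nu\cdot W$, formed like a decision term but with a hole as its value at each negation, whose expansion agrees with $\Sigma_{\pi,\omega}$ outside the holes for all $\omega\in[\rho]$.

\begin{lemma}\label{rank}
Let $(\pi,\rho)$ be live.
\begin{enumerate}
\item If $\nu$ is an available switch on which $\rho$ is undefined, then $\rk(\pi,\rho[\nu\mapsto i])\le\rk(\pi,\rho)$.
\item If $b$ is a negation and $[\rho]\subseteq F_\pi(\occ(b))$, then $(\pi b,\rho)$ is live and $\rk(\pi b,\rho)\le\rk(\pi,\rho)$.
\item There is a polynomial time procedure which, given $\mathcal N$ and $(\pi,\rho)$, returns a frame or fails. It does not fail if the state has a realiser of the form $\nu\cdot W$.
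\end{enumerate}
\end{lemma}

\Proof We begin with an observation. Suppose that $\nu\cdot W$ realises $(\pi,\rho)$ and that $[\rho]\subseteq F_\pi(\occ(b))$. Then there is a value $W_b$, either a subvalue of $W$ or an available name, whose expansion is the subvalue of $\Sigma_{\pi,\omega}$ at $b$ for all $\omega\in[\rho]$.

To find it, descend in $W$ towards $b$. At a pair, an injection or a $\otimes$-name, pass to the relevant son. At a switch $\nu'$, the fact that $b$ occurs under all $\omega\in[\rho]$ forces $\rho(\nu')$ to be defined and to point towards $b$. So the relevant son is again available.

\smallskip\noindent
1) In an optimal realiser, replace every test on $\nu$, at any depth, by its $i$-th branch. This does not increase the rank.

\smallskip\noindent
2) Liveness is the definition of $E_{\pi b}$. An optimal realiser of $(\pi,\rho)$ is a tree of tests whose leaves have the form $\nu\cdot W$. Apply the observation at each leaf, in the state of that leaf. Replace the leaf by $t$ if $W_b=[t]$, and by $\nu'\cdot\new(\pi b)$, which has rank $0$, if $W_b$ is a name $\nu'$. The result realises $(\pi b,\rho)$, and no leaf has gained rank.

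\smallskip\noindent
3) Look for $\nu=(j,a)$ with $[\rho]\subseteq F_\pi(\head(\nu))$, and fail if there is none. Such a $\nu$ is available under $\rho$. Build a value from $a1$ downwards, maintaining $[\rho]\subseteq F_\pi(\occ(b))$:
\begin{itemize}
\item at a negation, put a hole;
\item at a $\otimes$, build a pair;
\item at a $\oplus$ with $[\rho]\subseteq F_\pi(\occ(bi))$ for some $i$, put $\inj i$ and continue at $bi$;
\item otherwise, put the first available name of formula $P_b$ whose expansion agrees with $\Sigma$ at $b$ throughout $[\rho]$, and fail if there is none.
\end{itemize}
To test a name in the last case, apply Lemma \ref{cubes} to it, and check that each listed cube is included in the corresponding entry of the table. By rigidity this is equivalent to agreement. All inclusions are decided by Lemma \ref{minimal}.

If a realiser $\nu\cdot W$ exists, the head is found. In the last case $W_b$ cannot be an injection, so it is a suitable name. Hence the procedure succeeds. \qed

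\begin{theorem}\label{seqthm}
There is a deterministic algorithm that maps each net $\mathcal N$ to a cut-free command with net $\mathcal N$. It runs in time $n^{O(\log n)}$, where $n$ is the least size of such a command.
\end{theorem}

\Proof We define a procedure $\seq(\pi,\rho,r)$ on live states. It first searches for a frame.
\begin{itemize}
\item If it finds one, it calls $\seq(\pi b,\rho,r)$ for each hole $b$, and fills the holes with the results. It fails if one of these calls fails.
\item If it finds none and $r>0$, it tries the calls $\seq(\pi,\rho[\nu\mapsto i],r-1)$ in a fixed order, for $\nu$ available and unassigned and $i\in\{1,2\}$. At the first success it calls $\seq(\pi,\rho[\nu\mapsto3-i],r)$, and returns the test on $\nu$ formed from the two results. It fails if this last call fails.
\item In all other cases it fails.
\end{itemize}

We first count the calls. Let $p$ be the number of positions listed in $\mathcal N$, and let $m$ be their largest number of switches. Consider the calls reached from a given one without decreasing $r$. Each of them has either one such successor, with the same position and a larger $\rho$, or successors at distinct extensions $\pi b$. So each position is met along a single chain, of at most $m+1$ calls. There are thus at most $p(m+1)$ of these calls, and each makes at most $2m$ calls with $r-1$. The procedure therefore terminates, in time $|\mathcal N|^{O(r+1)}$.

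By construction, a returned term is a realiser of rank at most $r$. Conversely, we show by induction on the recursion that the procedure succeeds when $\rk(\pi,\rho)\le r$. If a frame is found, this follows from Lemma \ref{rank}(2). If none is found, then by Lemma \ref{rank}(3) an optimal realiser starts with a test. So $r>0$, and one branch of this test has rank at most $r-1$. Hence some call with $r-1$ succeeds. Whichever succeeds first, the following call succeeds by Lemma \ref{rank}(1).

Run $\seq$ on the empty state for $r=0,1,\ldots$, and return $t^\flat$ for the first result $t$. If $c$ is a cut-free command of size $n$ with net $\mathcal N$, then $c^\circ$ is a realiser of rank $O(\log n)$, and $|\mathcal N|=n^{O(1)}$ by Theorem \ref{main}. \qed

\section{Encodings and lower bounds}\label{encodings}

A {\em canonisation} is a map $\kappa$ from cut-free commands to cut-free commands such that $\kappa(c)=_{\beta\eta}c$, and such that $\kappa(c)$ and $\kappa(c')$ are identical whenever $c=_{\beta\eta}c'$. Any canonical syntax gives one, by composing its translation with its sequentialisation. Theorems \ref{main} and \ref{seqthm} give one that runs in time $n^{O(\log n)}$. If $\mathsf P=\mathsf{NP}$, the least cut-free command with a given net can be found in polynomial time, so a lower bound needs some hypothesis.

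Suppose that $\kappa$ runs in time $\tau(n)$, with $\tau$ non-decreasing. Then $|\kappa(c)|\le\tau(|c'|)$ for {\em every} cut-free $c'$ equal to $c$, so $\kappa$ shrinks proofs that have much smaller equivalents.\footnote{This observation is not ours. We recall it from an online discussion of canonical forms for decision trees.} We apply this to Example \ref{trees}. By Proposition \ref{exact}, $c_T=_{\beta\eta}c_{T'}$ exactly when $T$ and $T'$ compute the same function. Moreover, if $c$ is cut-free and equal to $c_T$, then the tests and heads of $c^\circ$ form a decision tree for that function, with at most $|c|$ leaves.

\medskip\noindent{\bf Encoding set cover into decision trees.}
Set cover has been used to show that trees are hard to learn from examples \cite{ABFKP}, where a tree need only be correct on some inputs. Equality of proofs concerns all inputs, so we need a total function. We obtain one by letting a tournament arbitrate between possible certificates, somewhat in the spirit of the cheat sheets of \cite{ABK}.

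Let $(A_i)_{i\in I}$ be subsets of a finite set $U$, with union $U$. Let $1,\ldots,q$ be {\em candidates}. We take the following Boolean variables, $m$ in all:
\begin{itemize}
\item $w_{j,j'}$ for candidates $j<j'$, saying which of the two {\em beats} the other;
\item $y_{i,j}$ for $i\in I$ and each candidate $j$;
\item $z_{j,u}$ for each candidate $j$ and $u\in U$.
\end{itemize}
The function $f_U$ is true when there are $j$ and $u$ such that:
\begin{enumerate}
\item[(a)] $j$ beats every other candidate;
\item[(b)] $u$ is the only element with $z_{j,u}=1$;
\item[(c)] for every $i$ with $u\in A_i$, $j$ is the only candidate with $y_{i,j}=1$.
\end{enumerate}

\begin{lemma}\label{covertree}
\begin{enumerate}
\item From a cover of $U$ by $k$ of the sets, one can build a decision tree for $f_U$ with at most $(2q+2)^k(|U|+1)(m+1)$ leaves, in time polynomial in this bound.
\item Suppose that a decision tree for $f_U$ has a leaf of depth less than $q/2$. Then the sets $A_i$ such that some $y_{i,j}$ is answered $1$ on the path to this leaf cover $U$.
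\end{enumerate}
\end{lemma}

\Proof 1) For each $i$ in the cover, query $y_{i,1},y_{i,2},\ldots$ until the answer $1$ appears, and retain the corresponding candidate. This has at most $(q+1)^k$ outcomes. If $f_U$ is true, with witnesses $j$ and $u$, then $u$ lies in a set of the cover, so $j$ is retained by (c).

Query matches between retained candidates, discarding each loser, until a single $j$ remains (at most $2^k$ outcomes). Query the $z_{j,u}$ until the answer $1$ appears ($|U|+1$ outcomes). If either search yields nothing, answer $0$. Otherwise, on this branch $f_U$ is the conjunction of literals (a)--(c) for this $j$ and $u$, which we test one literal at a time (at most $m+1$ outcomes). Repeated queries are skipped.

\smallskip\noindent
2) Each variable mentions at most two candidates, so some candidate $j$ is not mentioned on the path. Suppose that $u$ is not covered. Then, for $u\in A_i$, every $y_{i,j'}$ is either unqueried or answered $0$. So the path extends to an input satisfying (a)--(c) for $j$ and $u$, where $f_U$ is true. It also extends to an input where $j$ beats all others and all the $z_{j,u'}$ are $0$, where $f_U$ is false. This is impossible at a leaf. \qed

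\smallskip
Let $n(k)$ be a fixed multiple of $(2q+2)^k(|U|+1)(m+1)$ that bounds $|c_T|$ for the trees $T$ of Lemma \ref{covertree}(1). A canonisation needs an input proof, hence a cover, before it can find a small cover. We supply one by iterative compression \cite{RSV}.

\begin{lemma}\label{compress}
Let $k\le g\le\ell$ and $q=2\ell+1$. Suppose that a canonisation runs in time $\tau$, and that $\tau(n(k))<\binom{\ell}{g}$. Then one can distinguish systems with a cover of size at most $k$ from systems with no cover of size at most $g$, in time polynomial in $|I|$, $n(g+1)$ and $\tau(n(g+1))$.
\end{lemma}

\Proof Add the elements of $U$ one at a time, maintaining a cover of size at most $g$ of the current subset $U'$. When an element is added, add a set containing it. Use this cover, of size at most $g+1$, to build a tree $T$ for $f_{U'}$, and extract a tree $T'$ from $\kappa(c_T)$. Look in $T'$ for a leaf of depth at most $\ell$ whose path has at most $g$ answers $1$. If there is one, Lemma \ref{covertree}(2) gives a cover of $U'$ of size at most $g$. If not, reject. Accept when $U$ is exhausted.

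Acceptance exhibits a cover of size at most $g$. Conversely, if $U$ has a cover of size $k$, so does $U'$. Then $T'$ has at most $\tau(n(k))<\binom\ell g$ leaves. Follow in $T'$ the $\binom\ell g$ sequences of $\ell$ answers that contain exactly $g$ answers $1$. If none met a leaf, they would end at distinct nodes of depth $\ell$, and $T'$ would have too many leaves. So we never reject. \qed

\medskip\noindent{\bf Encoding satisfiability into set cover.}
The next construction is that of Lin, Ren, Sun and Wang \cite{LRSW}, applied directly to 3-CNFs and with parameters chosen to give a polynomial gap.

\begin{lemma}\label{gap}
Given a 3-CNF on $d^{48}$ variables, with $d\ge2$, one can build in time $2^{O(d^{39})}$ a set system with the following properties. It has a cover of size $8d^{39}$ if the formula is satisfiable. It has no cover of size at most $8d^{43}$ otherwise.
\end{lemma}

\Proof Split the variables into $d^9$ groups of $d^{39}$ variables. Let $\mathbb K$ be the field with $2^{d^{26}}$ elements. Identify each assignment $s$ of a group with a polynomial over $\mathbb K$ of degree less than $d^{13}$. Fix $4d^{39}$ elements of $\mathbb K$, called {\em points}.

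The elements of $U$ are the tuples
$$\bigl(\iota,\ p,\ (\mathbf a_h,C_h)_{1\le h\le4d^4}\bigr),$$
where $1\le\iota\le4d^{30}$, $p$ is a point, $\mathbf a_h\in\mathbb K^{d^9}$, and $C_h$ is a clause. There are two kinds of sets.
\begin{itemize}
\item For a point $p$ and a vector $\mathbf a$, the set $A(p,\mathbf a)$ contains the tuples with this $p$ in which no $\mathbf a_h$ equals $\mathbf a$.
\item For an index $\iota$ and an assignment $s$ of the $i$-th group, the set $A(\iota,i,s)$ contains the tuples with this $\iota$ such that, for some $h$, $s(p)$ is the $i$-th coordinate of $\mathbf a_h$ and $s$ makes a literal of $C_h$ true.
\end{itemize}
There are $2^{O(d^{39})}$ elements and sets.

Let $(s_i)_i$ be a satisfying assignment. Take the $4d^{39}$ sets $A(\iota,i,s_i)$ and the $4d^{39}$ sets $A(p,(s_i(p))_i)$. A tuple missed by the latter has $\mathbf a_h=(s_i(p))_i$ for some $h$. Some $s_i$ makes $C_h$ true, so the tuple lies in $A(\iota,i,s_i)$.

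Now suppose that the formula is unsatisfiable, and choose at most $8d^{43}$ sets. For some $\iota$, at most $2d^{13}$ of them have the form $A(\iota,i,s)$. These involve fewer than $2d^{26}$ pairs of distinct polynomials, and each pair agrees at fewer than $d^{13}$ points. So fewer than half of the points are points of agreement. Also, fewer than half of the points $p$ have more than $4d^4$ chosen sets $A(p,\mathbf a)$.

Take a point $p$ of neither kind. Let the $\mathbf a_h$ list the vectors chosen at $p$, padding the list arbitrarily. For each $h$ and $i$, at most one chosen $A(\iota,i,s)$ has $s(p)$ equal to the $i$-th coordinate of $\mathbf a_h$. For fixed $h$, these $s$ form a partial assignment, so there is a clause $C_h$ in which they make no literal true. The resulting tuple lies in no chosen set. \qed

\smallskip
We use two standard hypotheses. The exponential time hypothesis \cite{IPZ} implies that satisfiability of 3-CNFs on $v$ variables cannot be decided in time $2^{o(v)}$. The hypothesis $\mathsf{FPT}\neq\mathsf W[2]$ enters through the main theorem of \cite{LRSW}. This says that, under that hypothesis, there is no constant $C$ and computable $h$ for which set systems of size $M$ with a cover of size at most $k$ can be distinguished, in time $h(k)M^{O(1)}$, from those with no cover of size at most $Ck$.

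\begin{theorem}\label{lower}
\begin{enumerate}
\item Unless $\mathsf{FPT}=\mathsf W[2]$, no canonisation runs in polynomial time.
\item Under the exponential time hypothesis, no canonisation runs in time $n^{O((\log n)^{1/10})}$.
\end{enumerate}
Both statements hold already for the sequents of Example \ref{trees}.
\end{theorem}

\Proof In both parts we may assume that the sets cover $U$, since otherwise we reject at once.

\smallskip\noindent
1) Suppose that $\tau(n)=n^D$. Let $M=|I|+|U|$, let $g=Ck$ for an integer constant $C\ge2$ to be fixed, and let $\ell=\max(g^2,\lceil M^{1/k}\rceil)$. Since $M\le\ell^k$, there is an absolute constant $C_0$ such that $n(k')\le\ell^{C_0k'}$ for all $k'\ge k$. On the other hand,
$$\binom\ell g\ge(\ell/g)^g\ge\ell^{Ck/2}.$$
So Lemma \ref{compress} applies as soon as $C>2C_0D$. Its running time is $\ell^{O(k)}\le (2k)^{O(k)}M^{O(1)}$, which contradicts the theorem of \cite{LRSW}.

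\smallskip\noindent
2) Suppose that $\log\tau(n)=O((\log n)^{1.1})$. Pad a 3-CNF on $v$ variables to $d^{48}=O(v)$ variables, and apply Lemma \ref{gap}. Take $k=8d^{39}$, $g=8d^{43}$ and $\ell=2g$. Then $\log n(k)=O(d^{39}\log d)$, and so
$$\log\tau(n(k))=O\bigl(d^{42.9}(\log d)^{1.1}\bigr)<g\le\log\binom\ell g$$
for large $d$. Hence Lemma \ref{compress} decides satisfiability. As $\log n(g+1)=O(d^{43}\log d)$, the logarithm of the running time is $O(d^{47.3}(\log d)^{1.1})$, which is $o(v)$. \qed

\begin{remark}
Canonicity was used only to bound the size of the output. So the first part also shows that, unless $\mathsf{FPT}=\mathsf W[2]$, no polynomial time algorithm turns every decision tree into an equivalent one of size polynomial in the optimum. The earlier inapproximability results that we know for this problem \cite{Sieling,KST} have subpolynomial ratios, under other hypotheses.
\end{remark}

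\section{Conclusion}

The quotient on focalised proofs that the synthetic system was designed to provide can be had exactly and in polynomial time, once records are replaced by matrices. Under standard hypotheses, the two natural extensions of this result fail. Polynomial time canonicity does not extend to proofs with cuts, and canonical representatives cannot be found in polynomial time among the cut-free sequent proofs themselves.

For the second problem, we have shown that the cost is quasi-polynomial under the exponential time hypothesis, but we have not determined the exponent. It is $n^{O((\log n)^c)}$ for $c=1$ and not for $c=1/10$. We have also not studied how to eliminate cuts directly on nets.

\end{document}
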